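# Level-Strategyproof Belief Aggregation in Several Dimensions: Characterization and Exact Possibility Frontiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laraki and Varloot characterized the level-strategyproof (Level-SP) methods for aggregating probability distributions on a line, and left open the case of multidimensional or metric outcome spaces. We solve this problem for outcomes measured on countably many scales linked by arbitrary closed constraints. We obtain (1) a characterization of all Level-SP methods; (2) necessary and sufficient conditions on the outcome space for the existence of non-dictatorial, anonymous, proportional and middlemost methods; (3) complete lists, under no further axiom, of the Level-SP methods for joint distribution functions and for Euclidean balls. For instance, distributions over rankings admit a unanimous non-dictatorial Level-SP method if and only if there are at most five alternatives.

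## 1. Introduction.

This paper studies how to pool the probabilistic forecasts of strategic experts, without payments, when the outcome has several dimensions.

A flood authority may act on the probability that the sea exceeds some level, and also on the probability that a river exceeds some discharge. It wants no expert to be able to pull either probability towards their own by lying. Laraki and Varloot [11] call this level-strategyproofness. On a single scale, their main theorem says that the Level-SP methods apply one of Moulin's generalized medians [13] at each level, with phantom voters that increase with the level. They name the multidimensional and metric cases as the first direction left open.

The difficulty is that probabilities aggregated event by event may be inconsistent. Take three disjoint events and three experts, each of whom splits the mass evenly between a different pair. The median gives each event probability $1/2$.

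For voting over points, this difficulty is understood. Barberà, Massó and Neme [3], Barberà, Massó and Serizawa [4] and Nehring and Puppe [14] describe feasible generalized medians by an intersection property. Nehring and Puppe [15] derive exact conditions for dictatorship and anonymity from a graph of entailments. We adapt both ideas. For probabilities, McConway [12] and Dietrich and List [6] study when event-wise aggregation must be linear. Dietrich and List also derive dictatorship from non-manipulability and a consensus axiom [7], and exclude anonymous, pairwise neutral, non-manipulable rules on all non-simple problems [8]. To our knowledge, the exact frontier of possibility for Level-SP aggregation was not known.

**Our contributions are the following.**

- We characterize all Level-SP methods on any level structure (Theorem 1). The case of one scale is the max-min theorem of [11].
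- We determine where the two main methods of [11] extend. The proportional cumulative extends exactly when union bounds are the only constraints on the probabilities of level events (Theorem 2). The middlemost cumulative extends exactly on lattices (Theorem 3).
- We determine exactly when a unanimous method can be non-dictatorial (Theorem 4) or anonymous (Theorem 5).
- We list all Level-SP methods for joint distribution functions on $\mathbb R^d$, where an exceptional family appears for $d=2$, and for Euclidean balls (Theorems 6 and 7).

The key step is a dichotomy. Every irreducible linear constraint on the probabilities is either a union bound, which the proportional cumulative respects, or it forces phantoms to be $0$ or $1$. The resulting frontier differs from the deterministic one in both directions. Rankings of three to five alternatives escape Arrow's impossibility. Orthants force dictatorship, although the coordinatewise maximum works when experts report points.

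Section 2 gives the model and Section 3 the characterization. Sections 4 and 5 establish the frontiers, and Section 6 contains the applications. The longer proofs are in the appendices.

## 2. Models and concepts.

Let $N=\{1,\dots,n\}$ be the set of experts, with $n\ge2$. Let $\Lambda$ be a standard Borel space and $\mathcal P$ its set of probability distributions. A probability aggregation function (PAF) is a map $\psi:\mathcal P^N\to\mathcal P$. We write $\mathbf p_{-i}(p_i')$ for the profile $\mathbf p$ with $p_i$ replaced by $p_i'$.

### 2.1. Definition of level-strategyproofness on several scales.

**Definition 1 (Level structure).** A *level structure* is a finite or countable family $h=(h_k)_{k\in D}$ of nonconstant Borel functions $h_k:\Lambda\to\mathbb R$, called *scales*, such that $h(\Lambda)$ is closed in $\mathbb R^D$. Put $I_k=(\inf h_k,\sup h_k)$. The set $\mathcal L$ of *level events* consists of the sets
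$$E_k(a)=\{x:h_k(x)\le a\},\qquad k\in D,\ a\in I_k,$$
and their complements.

**Axiom 1 (Level-SP).** A PAF is *Level-SP at an event $A$* if, for all $i$, $\mathbf p$ and $p_i'$,
$$p_i(A)<\psi(\mathbf p)(A)\ \Rightarrow\ \psi(\mathbf p)(A)\le\psi(\mathbf p_{-i}(p'_i))(A),$$
$$p_i(A)>\psi(\mathbf p)(A)\ \Rightarrow\ \psi(\mathbf p)(A)\ge\psi(\mathbf p_{-i}(p'_i))(A).$$
It is *Level-SP* if this holds at every $A\in\mathcal L$.

This is uncompromisingness [5] at each level event. It makes honesty optimal for any loss that increases with the errors $|\psi(\mathbf p)(A)-p_i(A)|$.

The property passes to complements and to pointwise limits of events. The model therefore covers:

- closed subsets of $\mathbb R^d$ with their coordinates, and all intervals after an increasing change of scale;
- any finite family of events, using indicators as scales;
- all half-spaces of $\mathbb R^d$, using rational directions;
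- all closed balls of a proper metric space, using the distances to a countable dense set.

We read the other axioms on level events too.

**Axiom 2 (Unanimity, anonymity).** A PAF is *unanimous* if $\psi(p,\dots,p)=p$ on $\mathcal L$ for all $p$. It is *anonymous* if permuting the reports does not change the output on $\mathcal L$.

A PAF is *dictatorial* if there is an $i$ with $\psi(\mathbf p)=p_i$ on $\mathcal L$ for all $\mathbf p$.

The starting point is the following form of the results of [13] and [11]. A minimum over the empty set is $1$.

**Lemma 1 (One event).** *Let $\emptyset\ne A\ne\Lambda$. A PAF is Level-SP at $A$ iff there are phantoms $f_S(A)\in[0,1]$, weakly increasing in $S\subseteq N$, such that $\psi(\mathbf p)(A)=g_A(p_1(A),\dots,p_n(A))$ for all $\mathbf p$, where*
$$g_A(r)=\max_{S\subseteq N}\ \min\Big(f_S(A),\ \min_{i\in S}r_i\Big).\tag{M}$$

Thus $f_S(A)$ is the output when the experts in $S$ are sure of $A$ and the others are sure of $A^c$.

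### 2.2. The constraints between level events.

For a finite $J\subseteq\mathcal L$, let
$$K_J=\{t\in[0,1]^J:\ \text{some }p\in\mathcal P\text{ has }p(A)\ge t_A\text{ for all }A\in J\}.$$
This is the convex hull of the indicator vectors of the subfamilies of $J$ that have a common point. It is full-dimensional and closed downwards in $[0,1]^J$. So its facet inequalities, other than $t_A\ge0$, have the form $c\cdot t\le1$ with $c\ge0$.

**Definition 2 (Critical facets).** Such a facet is *critical* if $|J|\ge2$ and every $c_A$ is positive. We then call $J$ a *critical family*.

Suppose $J$ has empty intersection and is minimal with this property. Its only critical facet is then given by the union bound $\sum_{A\in J}t_A\le|J|-1$. We call this a *Boole facet*. Every critical facet with $|J|=2$ is of this kind. The facet $t_A+t_B+t_C\le1$ of three disjoint events is not.

**Lemma 2 (Critical facets).**

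*(a) Let $z:\mathcal L\to[0,1]$, and let $J$ be minimal such that the restriction $z_J$ is outside $K_J$. Then $z$ is positive on $J$, and $\lambda z_J$ lies on a critical facet for some $\lambda\in(0,1)$.*

*(b) Let $t$ be in the relative interior of a critical facet. Then $0<t_A<1$ for all $A\in J$. For small $\varepsilon>0$, the vector $t+\varepsilon\mathbf 1$ is outside $K_J$, but enters $K_J$ when any one coordinate is replaced by $0$.*

*(c) A critical facet is a Boole facet iff none of its vertices has two zero coordinates.*

Lemmas 1 and 2 are proved in Appendix A.

Call $z:\mathcal L\to[0,1]$ an *assessment* if $z(A^c)=1-z(A)$ for all $A$. It is *coherent* if $z_J\in K_J$ for every finite $J$. Taking $J$ closed under complements, this means that $z$ agrees with some distribution on each finite family.

## 3. The characterization of all Level-SP methods on a level structure.

**Theorem 1 (Max-min formula).** *A PAF is Level-SP iff it is given by (M) on every level event. A system of numbers $f_S(A)\in[0,1]$, for $S\subseteq N$ and $A\in\mathcal L$, is the system of phantoms of some Level-SP PAF iff:*

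1. *$f_S(A)$ is weakly increasing in $S$, and $f_S(A^c)=1-f_{N\setminus S}(A)$.*
2. *Each $a\mapsto f_S(E_k(a))$ is right continuous. If $h_k$ is unbounded above, $f_N(E_k(a))\to1$ as $a\to+\infty$. If $h_k$ is unbounded below, $f_\emptyset(E_k(a))\to0$ as $a\to-\infty$.*
3. *If $t$ lies on a critical facet of $K_J$ and coalitions $(S_A)_{A\in J}$ satisfy $f_{S_A}(A)>t_A$ for all $A\in J$, then $\bigcap_{A\in J}S_A\ne\emptyset$.*

*The PAF is unanimous iff $f_\emptyset\equiv0$ and $f_N\equiv1$. It is anonymous iff $f_S$ depends only on $|S|$.*

The proof, in Appendix A, rests on two lemmas that we also use later. Given a system $f$, write $z_{\mathbf p}(A)=g_A(p_1(A),\dots,p_n(A))$.

**Lemma 3 (Coherence).** *Under (1), each $z_{\mathbf p}$ is an assessment, and (3) holds iff every $z_{\mathbf p}$ is coherent.*

**Lemma 4 (Realization).** *Suppose $f$ satisfies (1), (3) and the two limit conditions in (2). Then $f_S(E_k(a))$ is weakly increasing in $a$, and some Level-SP PAF has the phantoms $\lim_{b\downarrow a}f_S(E_k(b))$ at $E_k(a)$.*

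Condition (3) is the intersection property for probabilities. For a Boole facet it is linear:
$$\sum_{A\in J}f_{S_A}(A)\le|J|-1\quad\text{whenever }\bigcap_{A\in J}S_A=\emptyset.\tag{B}$$

With one scale, the critical families are the pairs of disjoint events (Theorem 3). Then (B) says that the phantoms increase with the level, which is the condition of [11]. The same holds on $\mathbb R^d$ with its coordinates. There, each marginal is aggregated by its own one-dimensional method, and the results may be coupled arbitrarily.

**Definition 3 (Arrows).** Let $F$ be a critical facet of $K_J$, and let $A,B\in J$ be distinct. We draw an *arrow* $A\to B^c$. It is *rigid* if $J$ and $F$ can be chosen so that $F$ has a vertex with $t_A=t_B=0$.

By symmetry, $A\to C$ implies $C^c\to A^c$.

**Lemma 5 (Rigidity).** *Let $f$ satisfy (1) and (3), with $f_N\equiv1$, and let $S\subseteq N$. If $A\to C$, then $f_S(A)\le f_S(C)$. If the arrow is rigid, then $f_S(A)=0$ or $f_S(C)=1$.*

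*Proof.* Let $B=C^c$, and let $F$ be a facet giving the arrow. Assign the coalition $S$ to $A$, $N\setminus S$ to $B$, and $N$ to the other members of $J$. By (3) and Lemma 2(b), no $t$ in the relative interior of $F$ satisfies
$$t_A<f_S(A)\quad\text{and}\quad t_B<1-f_S(C).$$
By density, no $t\in F$ does. If a vertex has $t_A=t_B=0$, both conclusions follow.

Otherwise, since neither $t_A$ nor $t_B$ is identically $1$ on $F$, there are vertices with $(t_A,t_B)=(0,1)$ and $(1,0)$. So $(t_A,t_B)$ takes every value $(s,1-s)$, $s\in[0,1]$, on $F$. Hence no $s$ satisfies $f_S(C)<s<f_S(A)$. ∎

## 4. Where do the proportional and middlemost cumulatives extend?

### 4.1. Characterizing the domains of the proportional cumulative.

Fix weights $w_i\ge0$ with sum $1$, at least two of them positive. Put $w(S)=\sum_{i\in S}w_i$.

**Axiom 3 (Weighted proportionality [11]).** $\psi(\delta_{x_1},\dots,\delta_{x_n})=\sum_iw_i\delta_{x_i}$ for all $x_1,\dots,x_n\in\Lambda$.

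**Definition 4 (Ideal structure).** A level structure is *ideal* if an assessment is coherent as soon as $\sum_{A\in J}z(A)\le|J|-1$ for every finite $J$ with empty intersection.

For finitely many indicator scales, this says that $h(\Lambda)$ is cube-ideal in the sense of Abdi, Cornuéjols, Guričanová and Lee [1].

**Theorem 2 (Proportional cumulative).** *The following are equivalent:*

- *(a) some Level-SP PAF satisfies weighted proportionality;*
- *(b) every critical facet is a Boole facet;*
- *(c) the structure is ideal.*

*The PAF in (a) is unique on $\mathcal L$, and its phantoms are $f_S(A)=w(S)$.*

*Proof.* (a)⇒(b). Dirac profiles give $f_S(A)=w(S)$. Some $w(S)$ lies in $(0,1)$, so no arrow is rigid, by Lemma 5. Apply Lemma 2(c).

(b)⇒(c). By Lemma 2(a), an incoherent assessment violates the inequality of a critical facet.

(c)⇒(a). Take $f_S(A)=w(S)$ and $z=z_{\mathbf p}$. For each $A$, let $S_A$ attain the maximum in (M). Then $w(S_A)\ge z(A)$, and $p_i(A)\ge z(A)$ for $i\in S_A$.

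Suppose $\sum_{A\in J}z(A)>|J|-1$. Then $\sum_{A\in J}w(N\setminus S_A)<1$, so some expert $i$ belongs to every $S_A$. Thus $\sum_{A\in J}p_i(A)>|J|-1$, and $J$ has a common point.

By (c), $z$ is coherent. Lemma 3 and Theorem 1 provide a PAF with these phantoms. At Dirac profiles we may take the output to be $\sum_iw_i\delta_{x_i}$, since it has the required values on $\mathcal L$. ∎

### 4.2. Characterizing the domains of the middlemost cumulative.

**Theorem 3 (Middlemost cumulative).** *Let $n\ge3$ be odd. The following are equivalent:*

- *(a) some PAF satisfies $\psi(\mathbf p)(A)=\operatorname{median}(p_1(A),\dots,p_n(A))$ on $\mathcal L$;*
- *(b) every critical family has two members;*
- *(c) after changing the signs of some scales, $h(\Lambda)$ is closed under coordinatewise maximum and minimum.*

*Sketch of proof.* Two majorities always meet and three need not, which gives (a)⇔(b). Under (b), the constant assessment $1/2$ is coherent, and this yields a consistent orientation of the scales. The complete proof is in Appendix B. ∎

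For voting over points, closure under medians is enough [14]. Probabilities require a lattice. For convex outcome sets, the two frontiers above coincide.

**Proposition 1 (Convex outcome sets).** *If $h(\Lambda)$ is convex, the structure is ideal iff it satisfies Theorem 3(c).*

The proof is in Appendix B.

## 5. Characterizing dictatorship and anonymity.

Write $A\rightsquigarrow C$ if a path of arrows, possibly of length zero, leads from $A$ to $C$. Mutual reachability divides $\mathcal L$ into *classes*.

**Definition 5 (Blocked structures and knots).** The structure is *blocked* if there is only one class. A class is *balanced* if it contains an event and its complement. A *knot* is a balanced class that contains both ends of a rigid arrow.

By the symmetry of arrows, a balanced class is closed under complements.

**Lemma 6 (Balanced classes).** *Let $\psi$ be unanimous and Level-SP. On a balanced class, $f_S(A)=v(S)$ does not depend on $A$, and $v(S)+v(N\setminus S)=1$. On a knot, $v$ takes only the values $0$ and $1$. If a critical family has three members in the knot, there is an $i$ with $v(S)=\mathbf 1[i\in S]$ for all $S$.*

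*Proof.* The first two claims follow from Lemma 5 and (1).

For the third, call $S$ winning if $v(S)=1$. Apply (3) at a relative interior point of the facet, assigning $N$ to all but the three members. It shows that any three winning coalitions meet. So if $S$ and $T$ win, then $N\setminus(S\cap T)$ loses, and $S\cap T$ wins. The winning coalitions form an ultrafilter on the finite set $N$. ∎

### 5.1. The general case.

**Theorem 4 (Dictatorship frontier).** *All unanimous Level-SP PAFs are dictatorial iff the structure is blocked and not ideal.*

*If it is blocked and ideal, the unanimous Level-SP PAFs are exactly those with phantoms $f_S(A)=v(S)$, where $v$ is weakly increasing and*
$$v(\emptyset)=0,\qquad v(S)+v(N\setminus S)=1,\qquad v(S\cup T)\le v(S)+v(T).$$
*Every such $v$ occurs.*

*Proof.* *Blocked and not ideal.* Some critical facet is not a Boole facet. Its family has at least three members, and it gives a rigid arrow by Lemma 2(c). Lemma 6 applies to the knot $\mathcal L$.

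*Blocked and ideal.* Theorem 2 gives a non-dictatorial unanimous method. By Lemma 6, every unanimous method has phantoms $v(S)$ with $v(S)+v(N\setminus S)=1$. For such phantoms, (B) says that $\sum_{A\in J}v(T_A)\ge1$ whenever $J$ is critical and the coalitions $T_A$ cover $N$. Subadditivity implies this.

Conversely, arrows that come from critical pairs are inclusions. Since $A\rightsquigarrow A^c$, some critical family has at least three members. The cover $S,\ T,\ N\setminus(S\cup T),\ \emptyset,\dots,\emptyset$ then gives subadditivity.

*Not blocked.* There is a nonempty $U\subsetneq\mathcal L$ that no arrow leaves. Define
$$f_S(A)=0,\quad \mathbf 1[A\in U],\quad \mathbf 1[A^c\notin U],\quad 1$$
according as $S\cap\{1,2\}$ is $\emptyset$, $\{1\}$, $\{2\}$ or $\{1,2\}$. Condition (1) holds.

If (3) failed, all the phantoms involved would equal $1$. Some $S_A$ would omit expert 2 and some $S_B$ would omit expert 1. Then $A\ne B$, $A\in U$ and $B^c\notin U$, contradicting $A\to B^c$.

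Lemma 4 gives a unanimous Level-SP PAF. For $a'<a$, the number $f_S(E_k(a))$ lies between its phantoms at $E_k(a')$ and at $E_k(a)$. If this PAF were dictatorial, $f$ would therefore be the phantom system of a dictatorship. But $f_{\{1\}}$ is not constant on $\mathcal L$. ∎

### 5.2. The anonymous case.

**Theorem 5 (Anonymity frontier).** *For even $n$, an anonymous unanimous Level-SP PAF exists iff there is no knot. For odd $n$, one exists iff no critical family has three members in the same knot.*

*Sketch of proof.* Necessity follows from Lemma 6. For sufficiency, use the median on knots, the proportional cumulative on the other balanced classes, and the maximum or the minimum elsewhere. The complete proof is in Appendix C. ∎

**Remark 1 (Arbitrary families of events).** For finitely additive probabilities, Theorem 1 without (2), and Theorems 2, 4 and 5, hold for every complement-closed family $\mathcal L$ of nonempty proper events. Only Lemma 4 has to be replaced. The finitely additive probabilities form a compact set under pointwise convergence, so every coherent assessment extends to one.

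**Remark 2 (Closedness is needed).** Under countable additivity, Theorem 4 fails if $h(\Lambda)$ is not closed. Take $\Lambda=\mathbb N$ with the indicators of singletons. Giving each singleton its smallest reported probability is coherent, so the structure is not blocked, by Lemmas 3 and 5. Yet Theorem 7 below, for the discrete metric, shows that every unanimous Level-SP PAF is dictatorial.

## 6. Applications: joint distributions, metric spaces and rankings.

### 6.1. Joint distribution functions.

Let $\Lambda=\mathbb R^d$ with $d\ge2$. Put $O(a)=\{x:x\le a\}$ and $P_i(a)=p_i(O(a))$. We write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum. The next result assumes neither unanimity nor anonymity.

**Theorem 6 (Orthants).** *A PAF is Level-SP at every $O(a)$ iff it is of one of the following types.*

- *(a) It is constant.*
- *(b) There are $i\in N$ and $c\in[-\infty,\infty)^d$ such that $\psi(\mathbf p)$ is the law of $X\vee c$, where $X\sim p_i$.*
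- *(c) $d=2$, and there are $i\in N$, $c\in\mathbb R^2$ and a measure $\mu$ on $O(c)$ of mass $\lambda\in(0,1)$ such that*
$$\psi(\mathbf p)(O(a))=\mu(O(a))+\mathbf 1[a\ge c]\,(P_i(a)-\lambda)_+ .$$

*Every choice of these parameters defines a PAF. In particular, unanimity forces dictatorship, and anonymity forces a constant.*

The proof is in Appendix D. It exploits the higher-order monotonicity required of functions that preserve multivariate distribution functions, studied by Ressel [16].

### 6.2. Balls and half-spaces.

**Theorem 7 (Balls).** *Let $\Lambda$ be a Borel subset of a complete separable metric space, with at least three points. Let $\psi$ be Level-SP at every closed ball of $\Lambda$. If $\psi$ is unanimous on balls, it is dictatorial on balls. If $\Lambda\subseteq\mathbb R^d$ has the Euclidean metric, then, without assuming unanimity, $\psi$ is constant or $\psi(\mathbf p)\equiv p_i$ for some $i$.*

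The proof, in Appendix D, reduces to the classical additivity argument for three disjoint events [12].

**Corollary 1 (A third direction).** *Let $h_1,h_2$ be independent linear forms on $\mathbb R^d$, and let $h_3=-h_1-h_2$. For these three scales, every unanimous Level-SP PAF is dictatorial. The same holds for the family of all half-spaces when $d\ge2$.*

*Proof.* The three events $\{h_j>a_j\}$ form a critical family when $\sum_j a_j>0$. So do the three events $\{h_j\le a_j\}$ when $\sum_j a_j<0$. Hence arrows run both ways between $\{h_j>a\}$ and $\{h_l\le b\}$ for all $a,b$ and $j\ne l$, and the structure is blocked. By Theorem 3 and Proposition 1, it is not ideal. Apply Theorem 4.

For all half-spaces, any two directions belong to such a triple, and triples that share a direction have the same dictator. ∎

### 6.3. Rankings, cuts and trees.

**Corollary 2 (Rankings).** *Let $\Lambda$ be the set of strict rankings of $m\ge3$ alternatives, with level events $\{a\succ b\}$. If $m\le5$, a proportional Level-SP PAF exists. If $m\ge6$, every unanimous Level-SP PAF is dictatorial.*

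*Proof.* Directed triangles are critical families. They give arrows from $\{a\succ b\}$ to $\{a\succ c\}$ and to $\{c\succ b\}$, so the structure is blocked.

A family has empty intersection iff it contains a directed cycle. By triangulating cycles, an assessment satisfies all union bounds iff
$$z(a\succ b)+z(b\succ c)+z(c\succ a)\le2\quad\text{for all distinct }a,b,c.$$
For $m\le5$, every such assessment comes from a distribution on rankings (Dridi [9]). So the structure is ideal.

For $m\ge6$, use the classical fence [10]. Take distinct $a_1,a_2,a_3,b_1,b_2,b_3$. Put $z(b_j\succ a_i)=1$ for $i\ne j$, and give $1/2$ to all other pairs. A directed triangle has at most one arc of value $1$, so the inequalities hold. In a distribution with these values, the three events $\{a_i\succ b_i\}$ would be almost surely disjoint, each with probability $1/2$. So the structure is not ideal. Apply Theorems 2 and 4. ∎

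**Corollary 3 (Cuts).** *Let $\Lambda$ be the set of cuts of a finite 2-connected simple graph $G$, with one indicator scale for each edge. A non-dictatorial unanimous Level-SP PAF exists iff $G$ has no $K_5$ minor.*

*Proof.* Apart from complementary pairs, the minimal families with empty intersection prescribe the status of every edge of a cycle, with an odd number cut. Any two edges lie on a cycle, and a third edge can adjust the parity. So the structure is blocked. By Barahona and Mahjoub [2], the corresponding union bounds, together with $0\le z\le1$, describe the convex hull of the cuts iff $G$ has no $K_5$ minor. Apply Theorem 4. ∎

Finally, let $\Lambda$ be the vertex set of a finite tree, with the two sides of each edge as level events. Fix a root, and give each side not containing it its smallest reported probability. Since the minimum is superadditive, this defines a distribution. The method is anonymous, unanimous and Level-SP. Unless the tree is a path, three sides are disjoint, so no proportional Level-SP method exists.

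## 7. Conclusion.

On any level structure, the critical facets determine all Level-SP methods and decide which axioms can be met. The table collects the main cases.

| Outcomes and level events | Unanimous, non-dictatorial | Proportional | Middlemost |
|---|---|---|---|
| Closed sublattices of $\mathbb R^d$, coordinates | yes | yes | yes |
| Rankings of 3, 4 or 5 alternatives | yes | yes | no |
| Trees other than paths | yes | no | no |
| Rankings of 6 or more alternatives | no | no | no |
| Orthants, half-spaces or balls in $\mathbb R^d$, $d\ge2$ | no | no | no |

We have not addressed the computational complexity of testing the criteria. Nor have we characterized countably additive aggregation for general non-closed structures, where Remark 2 shows that the frontier is different.

## Appendix A. Level-SP characterization.

**Proof of Lemma 1.** Fix the reports of all experts but $i$. Let $\ell$ and $u$ be the infimum and supremum of $\psi(\mathbf p)(A)$ over $p_i$. The axiom says that the output is $\ell$ when it exceeds $p_i(A)$, and is $u$ when it is below $p_i(A)$. Equivalently, the output is $\operatorname{median}(\ell,p_i(A),u)$.

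Changing reports one at a time, we see that the output is a function $g$ of $r=(p_i(A))_i$, and that
$$g(r)=\max\big(g(r_{-i}(0)),\ \min(r_i,\ g(r_{-i}(1)))\big).$$
Expanding in each variable gives (M), with $f_S(A)=g(\mathbf 1_S)$. Conversely, in each variable, (M) is the median of that variable and two constants. ∎

**Proof of Lemma 2.** (a) Since $K_{\{A\}}=[0,1]$, we have $|J|\ge2$. Choose a facet inequality $c\cdot t\le1$ that maximizes $c\cdot z_J$, and put $\lambda=1/(c\cdot z_J)<1$. Then $\lambda z_J$ lies on this facet. By minimality, $c\cdot z_J-c_Az(A)\le1$ for each $A\in J$. Hence $c_Az(A)>0$.

(b) A critical facet lies in no hyperplane $t_A=0$ or $t_A=1$, which gives the first claim. Near $t$, the polytope coincides with the half-space of the facet. Let $M=\sum_Ac_A/\min_Ac_A$. For small $\varepsilon$, the vector $t+\varepsilon\mathbf 1$ is outside $K_J$, and each $t+\varepsilon\mathbf 1-M\varepsilon e_A$ is inside. Conclude by downward closure.

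(c) The vertices of a Boole facet are the vectors $\mathbf 1-e_A$. Conversely, if $J$ is critical then $\mathbf 1\notin K_J$, since the cube has no critical facet. A facet has at least $|J|$ vertices. If none has two zeros, they are exactly the vectors $\mathbf 1-e_A$. Then $J$ is minimal with empty intersection. ∎

**Proof of Lemma 3.** The function $r\mapsto1-g_A(\mathbf 1-r)$ is a median in each variable. By the proof of Lemma 1 it has the form (M), with phantoms $1-f_{N\setminus S}(A)$. So it equals $g_{A^c}$, and $z_{\mathbf p}$ is an assessment.

Assume (3), and suppose that $z=z_{\mathbf p}$ is incoherent. Take $J$ and $\lambda$ from Lemma 2(a), and let $S_A$ attain the maximum in (M). Then $f_{S_A}(A)\ge z(A)>\lambda z(A)$, so some expert $i$ belongs to every $S_A$. But then $p_i(A)\ge z(A)$ on $J$, contradicting $z_J\notin K_J$.

Conversely, suppose (3) fails at $t$. We may take $t$ in the relative interior of the facet. Let $s=t+\varepsilon\mathbf 1$, with $\varepsilon$ so small that Lemma 2(b) applies and $s_A\le f_{S_A}(A)$ for all $A\in J$. Each expert $i$ is missing from some $S_{A(i)}$. Choose $p_i$ with $p_i(A)\ge s_A$ for all $A\in J\setminus\{A(i)\}$. The term $S_A$ in (M) then gives $z_{\mathbf p}(A)\ge s_A$ on $J$. Since $s\notin K_J$, the assessment $z_{\mathbf p}$ is incoherent. ∎

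**Proof of Lemma 4.** Let $a<b$ in $I_k$. Let the experts in $S$ report a point of $E_k(a)$, and the others a point outside $E_k(b)$. Coherence gives $f_S(E_k(a))\le f_S(E_k(b))$.

Fix $\mathbf p$ and put $z=z_{\mathbf p}$. Enumerate the events $E_k(b)$ with $b$ rational, and choose a distribution $q_m$ that agrees with $z$ on the first $m$ of them. Formula (M) gives
$$\min\big(f_N(A),\min_ip_i(A)\big)\le z(A)\le\max\big(f_\emptyset(A),\max_ip_i(A)\big).$$
With the limit conditions, this shows that the laws of each $h_k$ under the $q_m$ are tight. Since $D$ is countable, so are the laws of $h$. By Prokhorov's theorem, a subsequence converges weakly to a probability $\nu$, which is carried by the closed set $h(\Lambda)$.

For $a\in I_k$ and rational $b>a$ in $I_k$, the portmanteau theorem gives
$$\nu(y_k\le a)\le z(E_k(b))\le\nu(y_k\le b).$$
Letting $b\downarrow a$ shows that $\nu(y_k\le a)$ is given by (M) with the right limits of the phantoms.

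By the Jankov–von Neumann theorem, $h$ has a universally measurable right inverse on $h(\Lambda)$. Let $\psi(\mathbf p)$ be the image of $\nu$ under it. By Lemma 1, $\psi$ is Level-SP. ∎

**Proof of Theorem 1.** The first assertion is Lemma 1. Conditions (1)–(3) are sufficient by Lemma 4.

Conversely, let $\psi$ be Level-SP. Dirac profiles give (1), and Lemma 3 gives (3). Given $a\in I_k$, choose $x,y$ with $h_k(x)\le a<h_k(y)$. Let the experts in $S$ report $\delta_x$ and the others $\delta_y$. On $[a,h_k(y))$, the function $f_S(E_k(\cdot))$ equals the distribution function of $h_k$ under the output. So it is right continuous at $a$. The limits in (2) follow from $f_\emptyset(A)\le\psi(\mathbf p)(A)\le f_N(A)$.

The claims on unanimity and anonymity follow from Dirac profiles in one direction and from (M) in the other. ∎

## Appendix B. Middlemost cumulative and convex outcome sets.

**Proof of Theorem 3.** (a)⇔(b). The median has phantoms $\mathbf 1[|S|>n/2]$, which satisfy (1) and (2). By Lemma 2(b), condition (3) says that any $|J|$ majorities meet whenever $J$ is critical. For odd $n\ge3$, this holds iff $|J|=2$.

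(b)⇒(c). By Lemma 2(a), $z_J\in K_J$ as soon as $z(A)+z(B)\le1$ for all disjoint $A,B\in J$. Taking $z\equiv1$ shows that a finite, pairwise intersecting family has a common point. Taking $z\equiv1/2$ shows that this assessment is coherent.

Let $J$ be finite and closed under complements, and let $q$ give probability $1/2$ to each member. The sets $B\setminus A$, for $A\subseteq B$ in $J$, are $q$-null. Choose a point outside all of them. Colour a member of $J$ red if it contains this point, and blue otherwise. Nested events get the same colour, and complementary events get different colours. By compactness of $\{\text{red},\text{blue}\}^{\mathcal L}$, all of $\mathcal L$ has such a colouring.

The events $E_k(a)$ of one scale share a colour. Change the sign of $h_k$ if that colour is red. Red events now correspond to upper half-lines, and blue events to lower half-lines.

Let $x,y\in\Lambda$ and $u=h(x)\vee h(y)$. The half-line conditions satisfied by $u$ correspond to the red events containing $x$ or $y$ and the blue events containing both. These events intersect pairwise. Indeed, disjoint events have different colours, and a red and a blue member of this family share $x$ or $y$. So any finitely many of them have a common point, and $u$ lies in the closure of $h(\Lambda)$. Hence $u\in h(\Lambda)$. Exchanging the colours gives the minimum.

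(c)⇒(a). Let $A_1,\dots,A_m$ be level events that correspond to upper half-lines after the sign changes. The patterns $(\mathbf 1_{A_j}(x))_j$ form a sublattice $Y$ of $\{0,1\}^m$ containing $\mathbf 0$ and $\mathbf 1$.

For $p\in\mathcal P$ and $s\in(0,1]$, the vector $(\mathbf 1[p(A_j)\ge s])_j$ belongs to $Y$. Indeed, if $p(A_j)\ge s>p(A_l)$, some pattern is $1$ at $j$ and $0$ at $l$. Take the minimum of these patterns over $l$, then the maximum over $j$.

Let $z$ be the median assessment. The vector $(\mathbf 1[z(A_j)\ge s])_j$ is the coordinatewise median of $n$ elements of $Y$, so it lies in $Y$. Integrating over $s$ puts $(z(A_j))_j$ in the convex hull of $Y$. Thus $z$ is coherent. Apply Lemma 3 and Theorem 1. ∎

**Proof of Proposition 1.** Theorem 3(b) implies Theorem 2(b), which gives one direction. For the other, let $X=h(\Lambda)$ be convex and the structure ideal.

Let $x,y,u\in X$. Apply the proportional method for two equal weights to reports whose images under $h$ are $\delta_u$ and $\frac12(\delta_x+\delta_y)$. The $k$-th marginal of the output puts mass $1/2$ at each of $\min(x_k,y_k,u_k)$ and $\max(x_k,y_k,u_k)$. Its mean is the *midrange*, the average of these two numbers. Hence the closure of every finite-dimensional projection of $X$ is closed under the coordinatewise midrange of three points.

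Suppose the coordinatewise median $m$ of some $x,y,u\in X$ is outside $X$. Separate it strictly from $X$ by a linear form in finitely many coordinates that is larger at $m$. After sign changes, the coefficients are positive. Project onto these coordinates, and let $C$ be the closure of the set of points lying below the projection of $X$. Then $C$ is convex, has interior points, omits $m$, and is closed under midranges.

A full-dimensional closed convex set is the intersection of its supporting half-spaces at boundary points with a unique supporting hyperplane [17, Theorem 18.8]. So one such half-space $H$, at a point $v$, omits $m$. It is the closure of the increasing union of the sets $v+\lambda(C-v)$, $\lambda>0$. Therefore $H$ is closed under midranges.

Suppose the normal of $H$ had three nonzero coordinates. After translating and rescaling coordinates, $H$ would contain $(0,0,0)$, $(2,0,-2)$ and $(0,2,-2)$, padded with zeros, but not their midrange $(1,1,-1)$. So $H$ is defined by an inequality $c_1\xi_1+c_2\xi_2\le b$ in at most two coordinates. For each $j$, at least two of $x,y,u$ satisfy $c_j\xi_j\ge c_jm_j$. One of them does so for both $j$, giving $m\in H$, a contradiction.

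Thus $X$ is closed under medians. Suppose a minimal family with empty intersection had at least three members. Take three points, each lying in all members but one, with three different exceptions. Their median lies in every member, which is impossible. So every Boole facet comes from a pair, and Theorem 3(b) holds. ∎

## Appendix C. Anonymous methods.

**Proof of Theorem 5.** For even $n$, anonymity and Lemma 6 give $v(S)=1/2$ on a balanced class when $|S|=n/2$. This excludes knots. For odd $n$, the last claim of Lemma 6 gives necessity.

For sufficiency, call an event balanced if its class is. By Zorn's lemma, take a maximal set $U$ of unbalanced events such that $A\not\rightsquigarrow B^c$ for all $A,B\in U$. It contains no complementary pair.

We claim that $U$ contains $A$ or $A^c$ for every unbalanced $A$. Otherwise, maximality and the symmetry of arrows give both of the following:

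- $A\rightsquigarrow A^c$, or $A\rightsquigarrow B^c$ for some $B\in U$;
- $A^c\rightsquigarrow A$, or $C\rightsquigarrow A$ for some $C\in U$.

The four combinations imply that $A$ is balanced, or $C\rightsquigarrow C^c$, or $B\rightsquigarrow B^c$, or $C\rightsquigarrow B^c$. Each is a contradiction.

Now define
$$f_S(A)=\begin{cases}\mathbf 1[S\ne\emptyset]&\text{if }A\in U,\\ \mathbf 1[S=N]&\text{if }A^c\in U,\\ \mathbf 1[|S|>n/2]&\text{if }A\text{ is in a knot},\\ |S|/n&\text{for the other balanced }A.\end{cases}$$
Knots occur only for odd $n$, so (1) holds. To check (3), let $t$ lie on a critical facet $F$ of $K_J$, with $f_{S_A}(A)>t_A$ on $J$. Every $S_A$ is nonempty, and $S_A=N$ when $A^c\in U$.

Suppose some $A\in J$ lies in $U$, and let $B$ be another member. Since $A\to B^c$, we have $B\notin U$. Nor is $B$ balanced, since that would give $A\to B^c\rightsquigarrow B\to A^c$. So $S_B=N$, and the coalitions meet.

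Otherwise, it suffices to consider the set $J_0$ of balanced members. They lie in one class, because $A\to B^c\rightsquigarrow B$ for distinct $A,B\in J_0$. If that class is a knot, then $|J_0|\le2$, and two majorities meet. If it is not, no vertex of $F$ has two zeros in $J_0$. Hence, when $J_0\neq\emptyset$,
$$\sum_{A\in J_0}|S_A|/n>\sum_{A\in J_0}t_A\ge|J_0|-1,$$
and the coalitions meet again.

Lemma 4 gives a Level-SP PAF. Taking right limits preserves unanimity and anonymity. ∎

## Appendix D. Orthants and balls.

**Proof of Theorem 6.** Let $\psi$ be Level-SP at every orthant. Write $g_a$ and $f_S(a)$ for the data of Lemma 1 at $O(a)$, and put $L=f_\emptyset$. On each bounded set, $f_S$ equals the output distribution function at a suitable Dirac profile. So $f_S$ is weakly increasing and right continuous.

Let $a,b$ be incomparable. Let $m,r,s\in[0,1]^N$ satisfy $m\le r$, $m\le s$ and $r+s-m\le\mathbf 1$. Expert $j$ can put mass $m_j$ at $a\wedge b$, mass $r_j-m_j$ at $a$, mass $s_j-m_j$ at $b$, and the rest outside $O(a\vee b)$. Since the output is a probability,
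$$g_a(r)+g_b(s)\le g_{a\wedge b}(m)+g_{a\vee b}(r+s-m).\tag{R}$$

*Step 1: the rule at one point.* Fix $u$. Take $a=u+\varepsilon e_1$ and $b=u+\varepsilon e_2$, and let $\varepsilon\downarrow0$. Then (R) holds with all four functions equal to $g_u$. Taking $r=s$ shows that the continuous function $g_u$ is convex along every nonnegative direction.

Since $g_u(t\mathbf 1_S)=\max(L(u),\min(f_S(u),t))$, each $f_S(u)$ is $L(u)$ or $1$. Suppose $g_u$ is not constant. Then $L(u)<1$, and a minimal $S$ with $f_S(u)=1$ is nonempty. On vectors supported in $S$, we have $g_u(r)=\max(L(u),\min_{j\in S}r_j)$. This is convex in each variable only if $S=\{i\}$ for some $i$.

Now $m=\mathbf 0$, $r=\mathbf 1_{\{i\}}$ and $s=\mathbf 1_{N\setminus\{i\}}$ give $f_{N\setminus\{i\}}(u)=L(u)$. Therefore
$$g_u(r)=\max(L(u),r_i),\qquad L(u)<1.$$
Let $R$ be the set of points $u$ at which $g_u$ is not constant. If $R$ is empty, $\psi$ is constant. Assume it is not empty.

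*Step 2: the set $R$.* Taking $m=r=\mathbf 0$ and $s=\mathbf 1$ in (R) gives
$$L(a)=L(a\wedge b)\quad\text{if }a,b\text{ are incomparable and }f_N(b)=1.\tag{R$'$}$$

Let $u\in R$, with expert $i$. Apply (R′) to $a=u+\tau e_j$ and $b=u+e_l$, where $\tau>0$ and $l\ne j$. We get $L(a)=L(u)<1$, while $f_{\{i\}}(a)=1$. So $a\in R$, with the same expert and the same value of $L$. Thus $R$ is closed upwards. Any two points have a common upper bound, so one expert $i$ and one value $L=\lambda<1$ serve all of $R$, and $L\le\lambda$ everywhere.

For incomparable $a,b\in R$, taking $m=r=s=\mathbf 1$ in (R) gives $f_N(a\wedge b)=1$. Hence $a\wedge b\in R$. Let $c$ be the coordinatewise infimum of $R$. A point strictly above $c$ in every coordinate lies above a finite minimum of points of $R$, so it is in $R$. Right continuity of $f_N$ then gives $R=\{a\in\mathbb R^d:a\ge c\}$.

*Step 3: the list.* If $\lambda=0$, the output distribution function is $\mathbf 1[a\ge c]P_i(a)$, which is type (b).

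Let $\lambda>0$. A distribution function tends to $0$ when one coordinate tends to $-\infty$, so $c$ is finite. We have $L(a)=L(a\wedge c)$ for all $a$: this is clear when $a$ and $c$ are comparable, and is (R′) otherwise. Take a profile that gives $O(c)$ no mass, and let $\mu$ be the restriction of its output to $O(c)$. Then $\mu(O(a))=L(a\wedge c)=L(a)$. This is the formula in (c).

Suppose also that $d\ge3$, and let $\varepsilon>0$ be small. Let $p_i$ put mass $\lambda-\varepsilon$ at $c$, mass $\varepsilon$ at each of $c+e_1,c+e_2,c+e_3$, and the rest at $c+2\cdot\mathbf 1$. The output mass of $\prod_{j\le3}(c_j,c_j+1]\times\prod_{j>3}(-\infty,c_j]$ is then
$$(\lambda+2\varepsilon)-3(\lambda+\varepsilon)+3\lambda-\lambda=-\varepsilon,$$
which is impossible. So $d=2$.

*Step 4: the converse.* All three types have the form (M) at each orthant. It remains to check that (c) defines a distribution.

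Let $Q$ be the distribution function of $X\vee c$, where $X\sim p_i$, and let $\varphi(t)=(t-\lambda)_+$. The second term in (c) is $\varphi\circ Q$. At the corners of a rectangle, $Q$ takes values $m,r,s,M$ with $m\le r$, $m\le s$ and $r+s-m\le M$. Since $\varphi$ is convex and weakly increasing,
$$\varphi(r)+\varphi(s)\le\varphi(m)+\varphi(M).$$
So $\varphi\circ Q$ gives nonnegative mass to rectangles. It is right continuous, with limits $0$ and $1-\lambda$. It is therefore the distribution function of a measure of mass $1-\lambda$. ∎

**Proof of Theorem 7.** Let $q,q'$ be the outputs at two profiles supported on a finite set $T$. By Lemma 1, they agree on every ball that misses $T$. We claim that they agree on all Borel subsets of $\Lambda\setminus T$.

Under unanimity, both vanish on these balls, and countably many of the balls cover $\Lambda\setminus T$. In the Euclidean case, use Besicovitch's differentiation theorem: $dq/d(q+q')$ is almost everywhere the limit of the ratios of the masses of shrinking balls. This density is therefore $1/2$ almost everywhere off $T$, which proves the claim. In particular, $q(T)=q'(T)$.

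Singletons are balls. Write $g_x$ for $g_{\{x\}}$, and put $G_x=g_x-g_x(\mathbf 0)$. For distinct $x,y,u$, the sum
$$g_x(r)+g_y(s)+g_u(\mathbf 1-r-s)$$
is constant over $r,s\ge\mathbf 0$ with $r+s\le\mathbf 1$. Comparing $(r,s)$ with $(r+s,\mathbf 0)$ gives $G_x(r)+G_y(s)=G_x(r+s)$. Hence all the $G_x$ equal one continuous additive function, which is linear.

An affine function of the form (M) agrees on some open set with a constant or a coordinate, and so agrees with it everywhere. Thus either every $g_x$ is constant, or there is an $i$ with $g_x(r)=r_i$ for every $x$.

In the first case, which unanimity excludes, the claim shows that $\psi$ is constant on finitely supported profiles. In the second case, $\psi(\mathbf p)=p_i$ on these profiles. They determine the phantoms of every ball. So, at all profiles, $\psi$ is constant on balls or dictatorial on balls. In the Euclidean case, the differentiation argument also shows that balls determine the distribution. ∎

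## References

1. A. Abdi, G. Cornuéjols, N. Guričanová, D. Lee. Cuboids, a class of clutters. *J. Combin. Theory Ser. B* 142 (2020).
2. F. Barahona, A. R. Mahjoub. On the cut polytope. *Math. Programming* 36 (1986).
3. S. Barberà, J. Massó, A. Neme. Voting under constraints. *J. Econom. Theory* 76 (1997).
4. S. Barberà, J. Massó, S. Serizawa. Strategy-proof voting on compact ranges. *Games Econom. Behav.* 25 (1998).
5. K. C. Border, J. S. Jordan. Straightforward elections, unanimity and phantom voters. *Rev. Econom. Stud.* 50 (1983).
6. F. Dietrich, C. List. Probabilistic opinion pooling generalized. Part one: general agendas. *Soc. Choice Welf.* 48 (2017).
7. F. Dietrich, C. List. The impossibility of non-manipulable probability aggregation. Preprint, 2023.
8. F. Dietrich, C. List. Collective intelligence through aggregation. *Phil. Trans. R. Soc. B* 381 (2026), 20240454; arXiv:2610.06652.
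9. T. Dridi. Sur les distributions binaires associées à des distributions ordinales. *Math. Sci. Humaines* 69 (1980).
10. M. Grötschel, M. Jünger, G. Reinelt. Facets of the linear ordering polytope. *Math. Programming* 33 (1985).
11. R. Laraki, E. Varloot. Level-strategyproof belief aggregation and application to majority judgment under uncertainty. arXiv:2108.04705; conference version in *Proc. ACM EC*, 2022.
12. K. J. McConway. Marginalization and linear opinion pools. *J. Amer. Statist. Assoc.* 76 (1981).
13. H. Moulin. On strategy-proofness and single peakedness. *Public Choice* 35 (1980).
14. K. Nehring, C. Puppe. The structure of strategy-proof social choice. Part I. *J. Econom. Theory* 135 (2007).
15. K. Nehring, C. Puppe. Abstract Arrowian aggregation. *J. Econom. Theory* 145 (2010).
16. P. Ressel. Functions operating on multivariate distribution and survival functions. *J. Multivariate Anal.* 105 (2012).
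17. R. T. Rockafellar. *Convex Analysis*. Princeton University Press, 1970.
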